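\documentclass[twoside,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\calX}{\mathcal X}
\newcommand{\calA}{\mathcal A}
\newcommand{\calK}{\mathcal K}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Convergence to equilibrium in merging-splitting models\\ without detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider coagulation-fragmentation equations in which a group of size $x$
splits uniformly at rate $r(x)$. For constant merging and splitting rates,
Degond, Liu and Pego proved weak convergence to equilibrium, without a rate.
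We prove strong convergence, and determine its exact order whenever the initial
second moment differs from that of the equilibrium. The order is $e^{-t/3}$ if
this moment is finite. We also prove that a unique equilibrium attracts all
solutions of a given finite population for a whole class of coefficients, with
no smallness assumption. This covers $r=x^\gamma$ with a constant coagulation
kernel for $0\le\gamma\le2$, and with the kernel $x^\gamma+y^\gamma$ for
$0<\gamma\le1$. The same holds for Niwa's original discrete model of fish
schools. Some condition on $r$ is needed: we construct a smooth bounded rate
that admits two equilibria with the same population.
\end{abstract}

\noindent{\bf Key words:} Coagulation-fragmentation, fish schools, tail
distributions, $L^1$ contraction, convergence rates, multiple equilibria.

\medskip
\noindent{\bf AMS Subject classification:} 45K05, 45M10, 92D50, 60J76, 82C05.

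\tableofcontents

\section{Introduction}

To explain the observed sizes of schools of pelagic fish, Niwa \cite{Niwa}
simulated a process in which schools merge at a constant rate and split at a
constant rate, all ways of splitting being equally likely. Ma et al.\ \cite{MJS}
wrote down the mean-field equations, whose continuous-time form we call
Model N. These equations have no equilibria in detailed balance, so the usual
entropy methods do not apply.

Degond, Liu and Pego \cite{DLP} analyzed the continuous-size version, Model C,
through its Bernstein transform. They found that all equilibria are dilations of
one profile $F_\star=f_\star(x)\,dx$, and that every solution with finite
population converges narrowly to one of them \cite[Thms.~5.1 and 7.1]{DLP}.
Their theorem gives no rate, and their method is tied to the exact form of the
coefficients. It does not cover Model N itself, which they replaced by a variant
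called Model D.

Our first result concerns the speed of convergence in Model C. Normalize the
population to $1$, and let $G_0(x)$ be the initial number of groups larger than
$x$. Let $Z_t$ be the product of a Poisson number, with mean $t$, of independent
factors having density $2z$ on $(0,1)$. We prove that
\begin{equation}\label{i:rate}
\int_0^\infty(1+x)\,|F_t-F_\star|(dx)\ \asymp\
\int_0^\infty\EE\,[\,1\wedge xZ_t\,]\,G_0(x)\,dx .
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants, and
$\wedge$, $\vee$ denote minimum and maximum. The upper bound holds for every
finite initial measure of population $1$. The lower bound holds unless the
initial second moment equals the equilibrium value $6$. The right side of
\eqref{i:rate} is of order
\begin{equation}\label{i:cases}
\begin{cases}
e^{-t/3}&\text{if the second moment is finite},\\
(1+t)\,e^{-t/3}&\text{if $G_0(x)\asymp x^{-2}$ for large $x$},\\
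e^{-t(p-1)/(p+1)}&\text{if $G_0(x)\asymp x^{-p}$ for large $x$, $1<p<2$}.
\end{cases}
\end{equation}

Our second result removes the need for a solvable transform. Suppose that groups
of sizes $x,y$ merge at rate $a(x,y)$, and that a group of size $x$ splits
uniformly at rate $r(x)$. For a class of coefficients that contains
\begin{align}
a&=2,& r&=x^\gamma,&&0\le\gamma\le2,\label{i:ex1}\\
a&=a_0+x^\gamma+y^\gamma,& r&=x^\gamma,&&0<\gamma\le1,\quad a_0\ge0,\label{i:ex2}
\end{align}
there is exactly one equilibrium for each population, and it attracts every
solution with that population in the norm appearing in \eqref{i:rate}. In these
examples the convergence is exponential for all initial data when $\gamma>0$.
For constant $a$, the class consists of all positive $C^1$ rates such that
$r(x)$ is nondecreasing and $r(x)/x^2$ is nonincreasing. One may ask whether, for
constant $a$, the conclusion holds for every reasonable rate. It does not. We
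construct a smooth, positive, bounded $r$ with two equilibria of the same
population.

Finally we treat Model N. It has a unique, globally attracting equilibrium for
each finite population. For data with finite second moment the distance to
equilibrium is $O(e^{-(2-\sqrt3)t})$, whatever the population. As the population
grows, the rescaled equilibria tend to $F_\star$, so the profile of \cite{DLP}
does describe the equations for Niwa's own splitting rule.

Earlier work on convergence mostly assumes detailed balance, beginning with
Aizenman and Bak \cite{AB}, whose model is \eqref{i:ex1} with $\gamma=1$.
Without detailed balance, equilibria were constructed for broad classes of
coefficients by Escobedo, Mischler and Rodriguez Ricard \cite{EMR} and by
Lauren\c cot \cite{L}, by methods that give neither uniqueness nor stability.
Dubovski\u\i\ and Stewart \cite{DS} proved uniqueness and local stability for
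\eqref{i:ex2} with $\gamma=1$. Fournier and Mischler \cite{FM} proved convergence
for discrete systems of small mass. The closest recent result is that of
Bhattacharya and Throm \cite{BT}, who obtain uniqueness and exponential
convergence for small perturbations of the Aizenman--Bak coefficients. The size
of perturbation allowed in their convergence theorem depends on the mass and on
a bound for the initial entropy and number. Their perturbations need not be
monotone, so neither their class nor ours contains the other. See also \cite{K}
for a recent study in the physics literature.

For Models C and D, Liu, Niethammer and Pego \cite{LNP} described the
self-similar spreading of solutions with infinite population. Computations by
Degond and Engel \cite{DE} on a truncated model suggested super-exponential
convergence, which \eqref{i:rate} excludes for generic solutions of Model C.
When the initial number of groups is exactly $1$, Model C is a kinetic equation
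of Kac type. Upper bounds in Fourier and Wasserstein metrics are known for such
equations \cite{MT,BLM}, and the exponents in \eqref{i:cases} are those of the
Fourier-metric theory. What is new in \eqref{i:rate} is the strong norm, the
absence of extra moment or regularity assumptions, and the matching lower bound.
For Kac's equation itself, the optimal rate in total variation was obtained in
\cite{DGR}.

We work with tail functions instead of transforms. Weighted $L^1$ distances
between tails were used by Fournier and Lauren\c cot \cite{FL} to prove
well-posedness for coagulation equations, and by Cepeda \cite{C} in the presence
of fragmentation. Our main observation is that, for the coefficients above, the
difference of the tails of two solutions obeys the forward equation of a Markov
jump process, up to an error that is absent or tends to zero. We then use the
ideas behind Harris's ergodic theorem, with a weight of the form introduced by
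Hairer and Mattingly \cite{HM}. For constant $a$ the Markov property holds
exactly when $0\le xr'\le2r$. We do not know whether convergence persists in
\eqref{i:ex1} for $\gamma>2$.

Section~\ref{s:models} sets out the models. Part I
(sections \ref{s:moments}--\ref{s:two}) contains the general convergence theorem
and the example with two equilibria. Part II treats the rate of convergence in
Model C (section~\ref{s:C}), and then Model N (section~\ref{s:N}).

\section{Coagulation-fragmentation models with uniform splitting}\label{s:models}

For a measure $F$ on $(0,\infty)$ we write $\ip{F,\varphi}=\int\varphi\,dF$ and
\[
m_k(F)=\ip{F,x^k},\qquad \|F\|_0=\ip{|F|,1},\qquad \|F\|=\ip{|F|,1+x}.
\]
Thus $m_0$ is the number of groups and $m_1$ is the population. A sequence
$(f_n)_{n\ge1}$ is identified with $\sum f_n\delta_n$. The letters $c,C$ denote
positive constants that may change from line to line.

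\subsection{Discrete-size distributions}
In \textbf{Model N} the coagulation and fragmentation coefficients are
$a_{i,j}=2$ and $b_{i,j}=2/(i+j-1)$. The weak form of the equations is
\begin{equation}\label{N}
\frac d{dt}\sum_{n\ge1}\varphi_nf_n
=\sum_{i,j\ge1}(\varphi_{i+j}-\varphi_i-\varphi_j)f_if_j
+\sum_{n\ge2}\Bigl(\frac2{n-1}\sum_{j=1}^{n-1}\varphi_j-\varphi_n\Bigr)f_n .
\end{equation}

\subsection{Continuous-size distributions}
With the fragmentation kernel $b(x,y)=2r(x+y)/(x+y)$, the weak form is
\begin{equation}\label{CF}
\frac d{dt}\ip{F_t,\varphi}
=\frac12\iint a(x,y)\,\Delta\varphi(x,y)\,F_t(dx)F_t(dy)+\ip{F_t,L\varphi},
\end{equation}
where $\Delta\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y)$ and
\[
L\varphi=r\,(2A\varphi-\varphi),\qquad A\varphi(x)=\frac1x\int_0^x\varphi(y)\,dy .
\]
We take $r$ and $a$ positive and $C^1$ for $x,y>0$, with $a$ symmetric, and put
$\gamma(x)=xr'(x)/r(x)$. In sections \ref{s:moments}--\ref{s:conv} we assume one
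of the following.
\begin{itemize}
\item[(H1)] $a\equiv2$ and $0\le\gamma(x)\le2$.
\item[(H2)] $a(x,y)\ge r(x)+r(y)$, \ $0\le\partial_xa(x,y)\le r'(x)$, \ and
$\gamma_0\le\gamma(x)\le1$ for some $\gamma_0>0$.
\end{itemize}
Multiplying $a$ or $r$ by a positive constant only rescales $F$ and $t$. Under
either hypothesis, $r$ and $a$ are nondecreasing in each variable, and
\begin{equation}\label{growth}
r\le C(1+x^2),\qquad x\,\partial_xa\le r(x),\qquad
a\le C\bigl(1+x\wedge r(x)+y\wedge r(y)\bigr).
\end{equation}

Let $\calX$ be the set of nonzero measures $F\ge0$ with $\|F\|<\infty$. A
\emph{solution} is a narrowly continuous map $t\mapsto F_t\in\calX$, $t\ge0$,
such that $m_1(F_t)$ is constant, $\ip{F_t,r}$ is integrable on bounded
intervals, and the time-integrated form of \eqref{CF} holds for all bounded Borel
$\varphi$. Since $\Delta$ and $L$ annihilate $\varphi(x)=x$, a multiple of $x$
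may be added to any test function. An \emph{equilibrium} is a constant solution.

The right side of \eqref{CF} defines a measure whose total variation is locally
integrable in time. So $t\mapsto F_t$ is absolutely continuous for $\|\cdot\|_0$,
and the $F_t$ have densities with respect to a single finite measure. This allows
us to multiply the equation for a difference of solutions by its sign.
Differential relations are meant for almost every $t$.

\subsection{Known facts about Model C}\label{s:facts}
\textbf{Model C} is the case $a\equiv2$, $r\equiv1$. It is invariant under
dilation of sizes, and $m=m_0(F_t)$ satisfies $m'=m-m^2$. By
\cite[Thm.~5.1]{DLP} it has an equilibrium $F_\star=f_\star(x)\,dx$ with
\[
m_0(F_\star)=m_1(F_\star)=1,\qquad m_2(F_\star)=6 .
\]
The Bernstein transform $U(s,t)=\ip{F_t,1-e^{-sx}}$ of a solution satisfies
\begin{equation}\label{Bern}
\partial_tU=-U^2-U+\frac2s\int_0^sU(\sigma,t)\,d\sigma .
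\end{equation}
By \cite[section 5.1]{DLP}, the transform $U_\star$ of $F_\star$ is the only
steady solution of \eqref{Bern} with $0<U<1$, $U(0^+)=0$ and $U'(0^+)=1$.

\part{Size-dependent rates}

\section{Moment bounds}\label{s:moments}

From now on, constants may depend on $a$ and $r$. We write
$\varphi_R(x)=x\wedge R$, so that $L\varphi_R=rR\,(1-R/x)_+$.

\begin{lemma}\label{l:mom}
Let $F$ be a solution with population $\mu$.
\begin{itemize}
\item[(i)] $M:=\sup_tm_0(F_t)$ is bounded in terms of an upper bound for $\|F_0\|$.
\item[(ii)] For all $t\ge0$ and $R>0$, with $C=C(\mu,M)$,
\begin{equation}\label{flux}
\int_t^{t+1}\ip{F_s,r\one_{x>R}}\,ds\le\frac CR,\qquad
\lim_{R\to\infty}\int_0^t\ip{F_s,L\varphi_R}\,ds=0 .
\end{equation}
\item[(iii)] If $m_p(F_0)<\infty$ with $1<p\le2$, then with constants depending on $\mu,p$,
\begin{equation}\label{mp}
\frac d{dt}m_p(F_t)+c\,\ip{F_t,(1+r)x^p}\le C\,m_0(F_t).
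\end{equation}
There are $M_*,\rho>0$, depending only on $\mu,p$, such that for large $t$ we
have $m_p(F_t)\le M_*$ and
\begin{equation}\label{bulk}
m_0(F_t)\le M_*,\qquad F_t([\rho,1/\rho])\ge\rho\mu/2 .
\end{equation}
Under {\rm(H2)}, also $\limsup_{t\to\infty}m_0(F_t)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Under (H1) take $\varphi=1+2(x-1)_+$. Then $\Delta\varphi\le-1+2y$ and
$L\varphi=r\,(1-2(1-1/x)_+)\le r(2)$. So $N=\ip{F_t,\varphi}$ satisfies
\[
N'\le m_0\,(2\mu+r(2)-m_0),\qquad m_0\le N\le m_0+2\mu .
\]
Hence $N'\le-1$ whenever $N\ge4\mu+r(2)+1$. This proves (i), and bounds
$\limsup m_0$ in terms of $\mu$. Under (H2), (i) follows from
\begin{equation}\label{m0H2}
m_0'\le(1-m_0)\ip{F_t,r}.
\end{equation}

2. We have $|\Delta\varphi_R|\le(x\wedge y)\one_{x+y>R}$ and
$(x\wedge y)\,a\le C(x+xy)$. Testing with $\varphi_R$ gives
$\int_t^{t+1}\ip{F_s,L\varphi_R}\,ds\le C$. Since $L\varphi_R\ge rR/2$ for
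$x\ge2R$, the first part of \eqref{flux} follows. The second part follows by
dominated convergence, because $\ip{F_t-F_0,\varphi_R}\to\mu-\mu=0$.

3. Suppose that $\varphi(0)=\varphi'(0)=0$ and that $\varphi'$ is concave and
nondecreasing. Then $x\varphi'\le2\varphi$, $0\le\Delta\varphi\le y\varphi'(x)$, and
\[
L\varphi(x)=-\frac{r(x)}x\int_0^xu(x-u)\varphi''(u)\,du\le0 .
\]
Restricting to $y\le x$ by symmetry, we get
\begin{equation}\label{convex}
\frac12\iint a\,\Delta\varphi\,F_t(dx)F_t(dy)\le\mu\,\ip{F_t,a(x,x)\varphi'}.
\end{equation}
Take $\varphi'=p(x\wedge n)^{p-1}$. Then $a(x,x)\varphi'\le C(1+\varphi)$
uniformly in $n$, so $m_p(F_t)$ is locally bounded by Gronwall's lemma. By
monotone convergence, \eqref{CF} then holds for $\varphi=x^p$. This gives
\eqref{mp}, since
\[
p\mu\,a(x,x)\,x^{p-1}-\frac{p-1}{p+1}\,r\,x^p\le C-c(1+r)x^p .
\]

4. By \eqref{mp}, $\limsup m_p\le C\limsup m_0$. Also
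\begin{equation}\label{split}
\mu\le\rho\,m_0+\rho^{-1}F_t([\rho,1/\rho])+\ip{F_t,x\one_{x>1/\rho}},
\end{equation}
and the last term is at most $\rho^{p-1}m_p$. This yields the remaining bounds,
with constants depending on $\mu$, $p$ and an upper bound for $\limsup m_0$.
Under (H1), step 1 supplies such a bound. Under (H2), we have just shown that
$\ip{F_t,r}$ is eventually bounded away from zero, so $\limsup m_0\le1$ by
\eqref{m0H2}.
\end{proof}

\section{Equations for the tails}\label{s:tails}

The tail of $F\in\calX$ is $G(x)=F((x,\infty))$. For $F,\tilde F\in\calX$ we put
\[
h=F-\tilde F,\qquad\bar F=\tfrac12(F+\tilde F),\qquad E=G-\tilde G,\qquad
d(F,\tilde F)=\int_0^\infty|E|\,dx ,
\]
and let $\bar G$ be the tail of $\bar F$. Note that $\int E\,dx=m_1(h)$ and
$d(F,\tilde F)\le\|h\|$.

\begin{theorem}\label{t:contr}
Let $F,\tilde F$ be solutions and $\bar\mu=m_1(\bar F_0)$. Put $e_t=0$ under
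{\rm(H1)}, and $e_t=(m_0(\bar F_t)-1)_+$ under {\rm(H2)}. Then
\[
d(F_t,\tilde F_t)\le d(F_0,\tilde F_0)\,
\exp\Bigl(2r(\bar\mu)\int_0^te_s\,ds\Bigr).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: The generator.} Let $\psi\in C_c(0,\infty)$ and
$\varphi(x)=\int_0^x\psi$. Subtracting the two equations gives
\[
\frac d{dt}\int\psi E\,dx=\ip{h,\Phi}=\int\Phi'E\,dx,\qquad
\Phi(x)=\int a\,\Delta\varphi\,\bar F(dy)+L\varphi(x),
\]
where we used $\Phi(0^+)=0$. (Integrability is checked in Step 2.) We have
\[
\Delta\varphi=\int_{x\vee y}^{x+y}\psi-\int_0^{x\wedge y}\psi,\qquad
L\varphi=r(x)\int_0^x\Bigl(1-\frac{2u}x\Bigr)\psi(u)\,du ,
\]
and $\partial_x\Delta\varphi=\psi(x+y)-\psi(x)$. Therefore $\Phi'=\calA_t\psi$, where
\begin{equation}\label{gen}
\calA_t\psi(x)=\int a(x,y)\bigl(\psi(x+y)-\psi(x)\bigr)\bar F_t(dy)
+\int_0^\infty K(x,u)\bigl(\psi(u)-\psi(x)\bigr)du ,
\end{equation}
\begin{align}
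K(x,u)&=k(x,u)+\int\partial_xa(x,y)
\bigl(\one_{x\vee y<u<x+y}-\one_{u<x\wedge y}\bigr)\bar F_t(dy),\label{K}\\
k(x,u)&=\frac{r(x)}x\bigl(\gamma(x)(1-z)+(2-\gamma(x))z\bigr)\one_{z<1},
\qquad z=\frac ux .\label{k}
\end{align}
Here $\int K\,du=\int k\,du=r(x)$.

\emph{Step 2: Signs.} Both hypotheses give $k\ge0$. Moreover $K\ge0$ for $u>x$,
and $K\le k$ for $u<x$. Under (H1), $K=k$. Under (H2), for $u<x$ we have
$r'(x)\le k(x,u)$ and
\begin{equation}\label{Klow}
K\ge k-r'(x)\bar G(u)
=\frac{r(x)}x\Bigl(\gamma(x)\bigl(1-\bar G(u)\bigr)+2(1-\gamma(x))z\Bigr).
\end{equation}
Since $u\bar G(u)\le\bar\mu$, and $r(x)/x$ is nonincreasing under (H2), the
negative part of $K$ satisfies in both cases
\begin{equation}\label{Kneg}
K_-(x,u)\le e_t\,\frac{r(x)}x\,\one_{u<x\wedge\bar\mu},\qquad
\int K_-(x,u)\,du\le e_t\,r(\bar\mu).
\end{equation}
Also $|K|\le Ck$ for $u<x$. For $x>R$ we have
$\int_0^Rk\,du=(L\varphi_R)'(x)$, so
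\begin{equation}\label{kflux}
\int_R^\infty(G+\tilde G)(x)\int_0^Rk(x,u)\,du\,dx=\ip{F+\tilde F,L\varphi_R}.
\end{equation}
This is locally integrable in time, which justifies the use of Fubini's theorem
in Step 1.

\emph{Step 3: The equation for $|E|$.} With
$\alpha(x)=r(x)+\int a(x,y)\bar F(dy)$, Step 1 says that almost everywhere
\begin{equation}\label{Eeq}
\partial_tE(u)=-\alpha(u)E(u)+\int_{(0,u)}a(u-y,y)E(u-y)\,\bar F(dy)
+\int K(x,u)E(x)\,dx .
\end{equation}
Multiply by $W\operatorname{sgn}E$, where $W\ge0$ is a weight for which the terms
are integrable. We obtain
\begin{equation}\label{kato}
\frac d{dt}\int W|E|\le
\int\Bigl(\calA_tW(x)+2\int K_-(x,u)W(u)\,du\Bigr)|E(x)|\,dx-\int WD\,du ,
\end{equation}
where
\[
D(u)=\int|K(x,u)E(x)|\,dx-\Bigl|\int K(x,u)E(x)\,dx\Bigr|\ge0 .
\]
Take $W=\one_{(0,R)}$. Then $\calA_tW\le0$ for $x<R$, and
$\calA_tW\le\int_0^Rk\,du$ for $x>R$. Integrate in time and let $R\to\infty$,
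using \eqref{kflux} and \eqref{flux}. The theorem now follows from \eqref{Kneg}
and Gronwall's lemma.
\end{proof}

\begin{remark}
The range of $\gamma$ in (H1) is sharp for contraction. Let $a\equiv2$, let $r$
be bounded, and suppose $\gamma(x_0)\notin[0,2]$. Then $k(x_0,u)<0$ on an
interval of values $u<x_0$. For the data $\delta_{x_0+\eta}$ and $\delta_{x_0}$
with $\eta>0$ small, we have $E_0=\one_{[x_0,x_0+\eta)}$, and \eqref{Eeq} makes
$E_t(u)$ negative for such $u$ and small $t$. As $\int E_t=\eta$, the distance
$d$ exceeds its initial value.
\end{remark}

\section{Global existence and uniqueness}

\begin{theorem}\label{t:wp}
Each $F_0\in\calX$ is the initial value of exactly one solution. If
\begin{equation}\label{power}
\liminf_{x\to\infty}x^{-\gamma_0}r(x)>0\quad\text{for some }\gamma_0>0,
\end{equation}
as is always the case under {\rm(H2)}, then $m_2(F_t)<\infty$ for all $t>0$.
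\end{theorem}

\begin{proof}
Uniqueness follows from Theorem~\ref{t:contr}. For existence, replace $r$ and $a$
by $r_n=r(x\wedge n)$ and $a(x\wedge n,y\wedge n)$. Then \eqref{CF} is a locally
Lipschitz differential equation for the norm $\|\cdot\|$. It conserves $m_1$, and
it preserves positivity, as one sees by absorbing the loss terms in an
integrating factor. The proofs of Lemma~\ref{l:mom}(i),(ii) and of
\eqref{convex} apply uniformly in $n$. In particular, the solutions $F^n$ are
global.

For $\varphi=x^2/(x+R)$ we have $\varphi'\le2x/R$, so \eqref{convex} gives
\[
\frac d{dt}\ip{F^n_t,\varphi}\le C\ip{F^n_t,\varphi}+C/R .
\]
For $\varphi=1\wedge(\delta/x)^{1/2}$ we have $\Delta\varphi\le0$ and
$A\varphi\le2\varphi$, so
\[
\frac d{dt}\ip{F^n_t,\varphi}\le3r(1)\ip{F^n_t,\varphi}+3\sqrt\delta\,\ip{F^n_t,r_n}.
\]
Hence the measures $(1+x)F^n_t$ are tight on $(0,\infty)$, uniformly in $n$ and
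locally uniformly in $t$. By \eqref{flux}, for $|t-s|\le1$ and every $R$,
\[
\|F^n_t-F^n_s\|_0\le C(1+r(R))\,|t-s|+C/R .
\]
By the Arzel\`a--Ascoli theorem a subsequence converges narrowly, locally
uniformly in $t$. Tightness and the first bound in \eqref{flux} allow us to pass
to the limit in $m_1$, and in \eqref{CF} for bounded continuous $\varphi$. The
result is an identity between finite measures, so it holds for bounded Borel
$\varphi$ too.

Assume \eqref{power}. If $m_2(F_0)<\infty$, then \eqref{mp} and Jensen's
inequality give $m_2'+c\,m_2^{1+\gamma_0}\le CM$. For $t>0$ this bounds
$m_2(F_t)$ independently of $m_2(F_0)$. A general $F_0$ is a $\|\cdot\|$-limit of
measures with bounded support and the same population. The bound passes to the
limit by Theorem~\ref{t:contr} and Fatou's lemma, since $m_2=2\int xG\,dx$.
\end{proof}

\section{Strong convergence to equilibrium}\label{s:conv}

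\begin{theorem}\label{t:main}
Assume {\rm(H1)} or {\rm(H2)}. For each $\mu>0$ there is exactly one equilibrium
$F^\mu\in\calX$ with population $\mu$, and every solution with population $\mu$
satisfies
\[
\|F_t-F^\mu\|\to0\qquad\text{as }t\to\infty .
\]
Moreover, $\|F_t-F^\mu\|=O(e^{-\lambda t})$ in each of the following cases:
\begin{itemize}
\item[(i)] $m_p(F_0)<\infty$ for some $p\in(1,2]$, with $\lambda=\lambda(\mu,p)>0$;
\item[(ii)] $r$ satisfies \eqref{power} and $F_0$ is arbitrary, with $\lambda=\lambda(\mu)>0$.
\end{itemize}
\end{theorem}

The proof rests on two propositions. The first gives decay of the distance $d$,
and the second turns this into decay in total variation. If two solutions satisfy
\eqref{bulk}, then
\begin{equation}\label{c0}
\int_{[\rho,\infty)}a(x,y)\,F_t(dy)\ge c_0:=\tfrac12\rho\mu\,(2\wedge r(\rho))
\qquad\text{for all }x,
\end{equation}
and likewise for $\tilde F_t$ and $\bar F_t$. In both proofs we take
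\[
\eps=\frac12\wedge\frac{c_0}{32\,r(1)} .
\]

\begin{proposition}\label{p:harris}
Let $F,\tilde F$ be solutions with population $\mu$ whose initial data have
finite moments of order $p\in(1,2]$. Then $d(F_t,\tilde F_t)=O(e^{-\lambda t})$
with $\lambda=\lambda(\mu,p)>0$.
\end{proposition}

\begin{proof}
We take $t$ so large that the bounds of Lemma~\ref{l:mom}(iii) hold. The
constants below depend only on $\mu,p$. Put $q=p-1$ and
$V(x)=x^q+x^{-\eps}\ge1$.

\emph{Step 1: A Lyapunov function.} We use the inequalities
$(x+y)^q-x^q\le y^q$ and $\int_{x\vee y}^{x+y}u^q\,du\le2xy^q$. By
\eqref{growth}, the terms of $\calA_tx^q$ that involve $a$ are at most
$C(1+r)$. The kernel $k$ describes jumps $x\to xz$ at rate $r(x)$, and the
density of $z$ is a convex combination of $2z$ and $2(1-z)$. Hence
\[
\calA_tx^q\le C(1+r)-\frac q{q+2}\,r\,x^q .
\]
For the decreasing function $x^{-\eps}$, the term with $\partial_xa$ is
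nonpositive. The density of $z$ is at most $2$, and
$2\int_0^1(z^{-\eps}-1)\,dz\le4\eps$. So \eqref{c0} gives
\[
\calA_tx^{-\eps}\le-c_0(x^{-\eps}-\rho^{-\eps})+4\eps\,r\,x^{-\eps}
\le-\tfrac12c_0x^{-\eps}+C(1+r).
\]
Since $r\ge r(1)$ on $[1,\infty)$, adding these bounds yields
\begin{equation}\label{lyap}
\calA_tV\le C_1-c_1V .
\end{equation}
Fix $\delta<\rho\wedge1$ so that $c_1V\ge4C_1$ outside $J=[\delta,1/\delta]$, and
put $I=[\delta/4,\delta/2]$.

\emph{Step 2: Cancellation.} We claim that for some $\eta>0$ and all large $t$,
\begin{equation}\label{minor}
K(x,u)\ge\eta\qquad\text{for }x\in J,\ u\in I .
\end{equation}
Under (H1) this is clear from \eqref{k}. Under (H2), let
$n(t)=F_t((0,\delta/4])$. By \eqref{CF} and \eqref{bulk},
\[
n'\ge-Cn+\frac\delta2\int_{[\rho,1/\rho]}\frac{r(x)}x\,F_t(dx)\ge-Cn+c ,
\]
and the same holds for $\tilde F$. For $u\in I$ we have
$1-\bar G(u)\ge\bar F_t((0,\delta/4])-e_t$, and $e_t\to0$. So \eqref{minor}
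follows from \eqref{Klow}.

Now write $K=(K-\eta\one_J(x))+\eta\one_J(x)$. Because $\int E\,dx=0$, we get for
$u\in I$ that
\[
D(u)\ge\eta\int_J|E|-\eta\Bigl|\int_JE\Bigr|\ge\eta\int_J|E|-\eta\int_{J^c}|E| .
\]

\emph{Step 3: Decay.} Let $\beta=\eta|I|/C_1$ and $W=1+\beta V$. By \eqref{Kneg},
$\int K_-(x,u)W(u)\,du\le Ce_tW(x)$. This weight is admissible in \eqref{kato}.
Indeed, $\int\alpha W\bar G\,dx\le C\ip{\bar F,(1+r)(1+x^p)}$ is locally
integrable in time by \eqref{mp}, and the gain terms are then controlled by
\eqref{lyap} and the bound on $K_-$. Since $\int WD\ge\int_ID$, we find
\begin{align*}
\frac d{dt}\int W|E|
&\le\beta\int\bigl(C_1-c_1V-C_1\one_J+C_1\one_{J^c}\bigr)|E|+Ce_t\int W|E|\\
&\le\Bigl(-\frac{\beta c_1}{2(1+\beta)}+Ce_t\Bigr)\int W|E| .
\end{align*}
As $e_t\to0$ and $W\ge1$, the proposition follows.
\end{proof}

\begin{proposition}\label{p:strong}
Let $F,\tilde F$ be solutions with population $\mu$ that satisfy \eqref{bulk} for
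all $t\ge0$. Under {\rm(H2)}, assume also that their zeroth moments never exceed
$2$. Then for $0<\delta<\frac12$ and $t\ge0$,
\[
\|F_t-\tilde F_t\|_0\le
C\Bigl(e^{-ct}+\delta^\eps+\delta^{-1}\sup_{s\ge0}d(F_s,\tilde F_s)\Bigr),
\]
where $c,C$ depend only on $\mu,M_*,\rho$.
\end{proposition}

\begin{proof}
\emph{Step 1: Small groups are few.} Let $\varphi=1\wedge(\delta/x)^\eps$. Since
$x^\eps\varphi$ is nondecreasing, $A\varphi\le\varphi/(1-\eps)$, and so
$L\varphi\le(1+4\eps)r\varphi$. Since $\varphi$ is nonincreasing,
\[
\Delta\varphi\le-\bigl(\varphi(x)\vee\varphi(y)\bigr)
=-\tfrac12\bigl(\varphi(x)+\varphi(y)\bigr)-\tfrac12|\varphi(x)-\varphi(y)| .
\]
Put $g(x)=r(x)-\frac12\int a(x,y)F_t(dy)$. Then $m_0'=\ip{F_t,g}$, and
\[
\frac d{dt}\ip{F_t,\varphi}\le\ip{F_t,g\varphi}+4\eps\ip{F_t,r\varphi}
-\frac14\iint a\,|\varphi(x)-\varphi(y)|\,F_t(dx)F_t(dy).
\]
Our assumptions make $g$ nondecreasing, so Chebyshev's correlation inequality
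gives $m_0\ip{F_t,g\varphi}\le\ip{F_t,g}\ip{F_t,\varphi}$. By \eqref{c0}, the
double integral is at least $c_0(\ip{F_t,\varphi}-m_0\varphi(\rho))$. Also
$r\varphi\le r(1)\varphi+\delta^\eps r$ and $m_0\ge\rho\mu/2$. So the ratio
$\nu=\ip{F_t,\varphi}/m_0\le1$ satisfies
\[
\nu'\le-\tfrac18c_0\,\nu+C\delta^\eps\bigl(1+\ip{F_t,r}\bigr).
\]
With \eqref{flux} this gives $F_t((0,2\delta])\le C(e^{-ct}+\delta^\eps)$. The
same holds for $\tilde F$.

\emph{Step 2: Regular test functions.} Define
\[
\sigma(t)=\bar F_t((0,2\delta])+\ip{\bar F_t,r\one_{x>1/\delta}}
+\delta^{-1}d(F_t,\tilde F_t).
\]
We claim that
\begin{equation}\label{zeta}
|\zeta|+x|\zeta'|\le1+r\qquad\text{implies}\qquad|\ip{h_t,\zeta}|\le C\sigma(t).
\end{equation}
Take a cutoff $\chi$ equal to $1$ on $[2\delta,1/\delta]$ and supported in
$[\delta,2/\delta]$, with $x|\chi'|\le C$. The first two terms of $\sigma$
control $\ip{h,(1-\chi)\zeta}$. The third controls
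$\ip{h,\chi\zeta}=\int(\chi\zeta)'E$, because $(1+r)/x\le C/\delta$ on the support
of $\chi$.

\emph{Step 3: Total variation.} For any Borel $\varphi$ with $|\varphi|\le1$,
\[
\frac d{dt}\ip{h,\varphi}
=\iint a\,\bigl(\varphi(x+y)-\varphi(x)\bigr)h(dx)\bar F(dy)
-\ip{h,r\varphi}+\ip{h,\zeta},
\]
where $\zeta(x)=2rA\varphi-\int a(x,y)\varphi(y)\bar F(dy)$. By \eqref{growth},
$|\zeta|+x|\zeta'|\le C(1+r)$. So by \eqref{zeta} the last term is a source of
total variation at most $C\sigma$. The weight $\omega=1+\one_{(0,\rho]}$ satisfies
\[
\int a\,\bigl(\omega(x+y)-\omega(x)\bigr)\bar F(dy)-r\omega\le-\bigl(c_0\wedge r(\rho)\bigr)
\]
by \eqref{c0}. Multiplying the equation for $h$ by $\omega\operatorname{sgn}h$, we get
\[
\frac d{dt}\ip{|h|,\omega}\le-c\,\ip{|h|,\omega}+C\sigma .
\]
It remains to integrate this, using Step 1 and \eqref{flux}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
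1. Let $F,\tilde F$ be as in Proposition~\ref{p:harris}. For large $t$, apply
Proposition~\ref{p:strong} with the origin of time moved to $t/2$ and with
$\delta=e^{-\lambda t/4}$. This shows that $\|h_t\|_0$ decays exponentially, at a
rate depending only on $\mu,p$. So does $\|h_t\|$, because
$\ip{|h|,x}\le\|h\|_0^{1-1/p}(2M_*)^{1/p}$.

2. Take a solution with $m_2(F_0)<\infty$, and let $\tilde F_t=F_{t+s}$. The case
$s=1$ shows that $(F_n)_{n\in\mathbb N}$ converges in norm. Its limit $F^\mu$ has
population $\mu$ and finite second moment. For any $s>0$ we also have
$F_{n+s}\to F^\mu$. By Theorem~\ref{t:contr}, the solution starting at $F^\mu$ is
therefore constant. Step 1 with $\tilde F=F^\mu$ now proves (i), and (ii) follows
from Theorem~\ref{t:wp}.

3. It remains to treat arbitrary data under (H1). In this case $d$ is
nonincreasing along pairs of solutions. Approximating $F_0$ by measures with
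bounded support and population $\mu$, we deduce from (i) that
$d(F_t,F^\mu)\to0$. Since
\[
\ip{F_t,x\one_{x>R}}\le2\int_{R/2}^\infty G_t\,dx
\le2\,d(F_t,F^\mu)+2\ip{F^\mu,x\one_{x>R/2}},
\]
\eqref{split} shows that \eqref{bulk} holds for large $t$, with some $M_*$ and
$\rho$ that also serve for $F^\mu$. Proposition~\ref{p:strong} gives
$\|h_t\|_0\to0$ for $h_t=F_t-F^\mu$. Finally, $m_1(h_t)=0$ implies
\begin{equation}\label{scheffe}
\ip{|h_t|,x}=2\ip{(h_t)_-,x}\le2R\|h_t\|_0+2\ip{F^\mu,x\one_{x>R}}
\end{equation}
for every $R$. Thus $\|h_t\|\to0$. As $F^\mu$ attracts all solutions with
population $\mu$, it is the only equilibrium among them.
\end{proof}

\section{Two equilibria with the same population}\label{s:two}

Here we show that the condition on $r$ in (H1) cannot simply be dropped.

\begin{theorem}\label{t:two}
Let $a\equiv2$. There exist $\mu>0$ and a smooth, positive, bounded function $r$
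on $(0,\infty)$ such that \eqref{CF} has two distinct equilibria with population
$\mu$.
\end{theorem}

The idea is to make splitting very fast on a sparse family of short intervals.
If nearly all individuals live in small groups, then groups grow in small steps
and seldom get past these intervals. If they live in large groups, a merger
usually jumps over them.

\begin{proof}
In this proof $C$ denotes absolute constants. Let $x_j=2(3/2)^j$ for $j\ge0$, let
\[
S=[1,\infty)\cap\bigcup_{j\ge0}[x_j-3,\,x_j+1],
\]
and let $S'$ be the $\frac12$-neighborhood of $S$. For $\ell\ge2$,
\begin{equation}\label{sparse}
\int_{S'}\frac{dy}y\le C,\qquad\int_{S'}(y\wedge\ell)\,\frac{dy}y\le C\log\ell .
\end{equation}
Fix a smooth $\chi$ with $\one_S\le\chi\le\one_{S'}$, and set
\[
r(x)=\frac{\ell x}{\ell+x}+\Lambda\chi(x),\qquad\mu=\ell^2 .
\]
We will choose $\ell$ large, and then $\Lambda$. A density $f$ is an equilibrium if
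\[
Q(f):=f*f-(2m_0(f)+r)f+Pf=0,\qquad Pf(x)=2\int_x^\infty\frac{r(y)f(y)}y\,dy .
\]
We construct two sets that are invariant under $Tf=f+\tau Q(f)$ for small
$\tau>0$. The map $T$ preserves $m_1$. If $\tau(2m_0+\sup r)\le1$ and
$0\le f\le\bar f$, then $0\le Tf\le\bar f$ provided that
\begin{equation}\label{barrier}
f*f+Pf\le(2m_0+r)\bar f .
\end{equation}
We also use the identity
\begin{equation}\label{Qx2}
\ip{Q(f),x^2}=2\mu^2-\tfrac13\ip{f,rx^2}.
\end{equation}

\emph{Step 1: Large groups.} For $M\ge4$, put
$B(x)=M^2(x\wedge\ell)+\Pi(x)$, where
\[
\Pi(x)=\Pi_0\exp\Bigl(2\int_{S'\cap(x,\infty)}\frac{dy}y\Bigr),\qquad
\Pi_0=2\sqrt{2M}\,\ell+2M^2\int_{S'}(y\wedge\ell)\,\frac{dy}y .
\]
By \eqref{sparse}, $\Pi\le C(\sqrt M\,\ell+M^2\log\ell)$. So we can fix an
absolute constant $M$ such that $\Pi\le M\ell/7$ for all large $\ell$. Let
$\bar f=M\wedge(B/r)$ and
\[
\calK_1=\{f:\ 0\le f\le\bar f,\ \ m_1(f)=\mu,\ \ m_2(f)\le7\ell^3\}.
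\]
Outside $S'$ we have $\bar f=M$. Thus, for large $\ell$, the set $\calK_1$
contains a multiple of the indicator of $(0,\ell)\setminus S'$.

Let $f\in\calK_1$. The inequalities $m_1^2\le m_0m_2$ and $m_1\ge m_0^2/(2M)$ give
$\ell/7\le m_0\le\sqrt{2M}\,\ell$. Hence
$f*f\le(M^2x)\wedge(Mm_0)\le M^2(x\wedge\ell)$. Since $r(y)\le y$ outside $S'$,
\[
Pf(x)\le2m_0+2\int_{S'\cap(x,\infty)}B\,\frac{dy}y
\le\Pi_0+2\int_{S'\cap(x,\infty)}\Pi\,\frac{dy}y=\Pi(x).
\]
So $f*f+Pf$ is at most $B$ and at most $2m_0M$, which gives \eqref{barrier}. Next,
$rx^2\ge\ell x^2-\ell^2x$, so \eqref{Qx2} gives
$\ip{Q(f),x^2}\le\frac\ell3(7\ell^3-m_2)$. Therefore $T\calK_1\subset\calK_1$ for
small $\tau$, whatever the value of $\Lambda$.

\emph{Step 2: Small groups.} Consider the staircase function
\[
\varphi(x)=\sum_{j\ge0}8^j\,\bigl((x-x_j)_+\wedge1\bigr).
\]
It is nondecreasing, vanishes on $(0,2]$, and satisfies
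$\varphi(3x/2)\ge8\varphi(x)$. Hence
\[
A\varphi(x)\le\tfrac23\varphi(2x/3)+\tfrac13\varphi(x)\le\tfrac5{12}\varphi(x),
\qquad L\varphi\le-\tfrac16r\varphi .
\]
If $(3/2)^p=8$, then $\varphi'\le Cx^p$, and $\varphi\asymp x^p$ on $[3,\infty)$.
Let $y\le x$. If $y\ge3$, then
$\Delta\varphi\le\varphi(2x)\le C\varphi(x)\varphi(y)$. If $y<3$, then
$\varphi(x+y)-\varphi(x)$ vanishes unless $x\in S$, and is at most
$Cy(1+\varphi(x))$.

For $0<\sigma\le1$ let $\phi=\varphi+\sigma x^2$ and $\Psi=\ip{f,\phi}$. On $S$ we
have $1+\varphi\le\phi/\sigma$. If $f\ge0$ is integrable, $m_1(f)=\mu$ and
$\Psi<\infty$, these bounds and \eqref{Qx2} give
\[
\ip{Q(f),\phi}\le C_2\Psi^2+\frac{C_2\mu}\sigma\ip{f,\phi\one_S}
+2\sigma\mu^2-\frac16\ip{f,r\phi},
\]
with an absolute constant $C_2\ge1$. Choose
\[
\eta=\frac1{24C_2},\qquad\sigma=\frac\eta{72\mu^2},\qquad\Lambda=\frac{6C_2\mu}\sigma .
\]
We have $\ell x/(\ell+x)\ge\frac12$ for $x\ge1$, and
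$\ip{f,\phi\one_{x<1}}\le\sigma\mu$. So when $\Psi\le\eta$,
\[
\ip{Q(f),\phi}\le C_2\Psi^2-\frac\Psi{12}+3\sigma\mu^2\le\frac{\eta-\Psi}{24}.
\]
Let $M'=2\mu\vee\sup_x(2r(x)/x)$ and
\[
\calK_2=\{f:\ 0\le f\le M',\ \ m_1(f)=\mu,\ \ \ip{f,\phi}\le\eta\}.
\]
This set contains $2\mu\one_{(0,1)}$. For $f\in\calK_2$ we have
$m_0\le\sqrt{2M'\mu}$ and $f*f+Pf\le2m_0M'$, so \eqref{barrier} holds with
$\bar f=M'$. Thus $T\calK_2\subset\calK_2$ for small $\tau$.

\emph{Step 3: Conclusion.} If $f\in\calK_1\cap\calK_2$, then
$\ell^2=m_1(f)\le\frac92M+C\eta$. So the two sets are disjoint when $\ell$ is
large. Each is convex and closed in $L^1$, and consists of uniformly bounded
functions with uniformly bounded second moments. By the Dunford--Pettis theorem
each is weakly compact, and hence also weakly metrizable. The map $T$ is weakly
continuous on each, because $f_n\rightharpoonup f$ implies
$f_n(x)f_n(y)\rightharpoonup f(x)f(y)$. The Schauder--Tychonoff theorem gives a
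zero of $Q$ in each set.
\end{proof}

\part{Constant rates}

\section{Exact rate of convergence for Model C}\label{s:C}

By dilation invariance it suffices to treat population $1$. Let $Z_t$ be the
Markov process that starts at $1$ and, at rate $1$, is multiplied by an
independent factor with density $2z$ on $(0,1)$. Then
\begin{equation}\label{Zq}
\EE Z_t^q=e^{-qt/(q+2)},\qquad q\ge0 .
\end{equation}
Given initial data with tail $G_0$, define
\[
\theta(s)=\int_0^\infty(1\wedge sx)\,G_0(x)\,dx,\qquad\Theta(t)=\EE\,\theta(Z_t).
\]

\begin{theorem}\label{t:C}
Let $F$ be a solution of Model C with population $1$. There are constants
$c,C>0$, depending on $F_0$, such that for all $t\ge0$:
\begin{itemize}
\item[(i)] $\|F_t-F_\star\|\le C\,\Theta(t)$;
\item[(ii)] $\|F_t-F_\star\|_0\ge c\,\Theta(t)$, provided
$m_2(F_0)\in(0,\infty]$ is different from $6$.
\end{itemize}
\end{theorem}

\begin{remark}
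In the three cases of \eqref{i:cases}, $\theta(s)$ is comparable on $(0,1]$ to
$s$, to $s(1+|\log s|)$, and to $s^{p-1}$, respectively. So \eqref{i:cases}
follows from \eqref{Zq} and its derivative in $q$.
\end{remark}

\subsection{The upper bound}
The function $\theta$ is concave and vanishes at $0$, so
$\theta(sz)\ge z\theta(s)$ for $z\le1$. By \eqref{Zq},
$\Theta(t+\tau)\ge e^{-\tau/3}\Theta(t)$. In particular $e^{-t/3}\le C\Theta(t)$,
and for locally absolutely continuous $y\ge0$ on $[0,\infty)$,
\begin{equation}\label{ode}
y'\le-\tfrac12y+C\Theta\ \text{ for large $t$}\qquad\text{implies}\qquad y\le C\Theta .
\end{equation}
We use the notation of section~\ref{s:tails} with $\tilde F=F_\star$, whose tail
is $G_\star$. The number $m=m_0(F_t)$ satisfies $|m-1|\le Ce^{-t}\le C\Theta$.

1. We begin with the weak distance
\[
w(t)=\sup\Bigl\{\Bigl|\int\psi E_t\,dx\Bigr|:\
|\psi(x)-\psi(y)|\le1\wedge|x-y|\ \text{ for }x,y\ge0\Bigr\}.
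\]
For Model C, \eqref{Eeq} is the forward equation of a process with bounded
rates. It jumps $x\to x+y$ at rate $2\bar F_t(dy)$, and $x\to xz$ at rate
$2z\,dz$. These rates do not depend on $x$, so the process started at $x$ can be
written as $xZ_t+Y_t$, with the same pair $(Z_t,Y_t)$ for all $x$. Since
$\int E_0=0$,
\[
\int\psi E_t\,dx=\int\EE\bigl[\psi(xZ_t+Y_t)-\psi(Y_t)\bigr]E_0(x)\,dx .
\]
Now $|E_0|\le G_0+G_\star$ and $\int xG_\star=3$. Hence
$w\le\Theta+3e^{-t/3}\le C\Theta$.

2. Define $Ph$ by $\ip{Ph,\varphi}=2\ip{h,A\varphi}$, so that
$\|Ph\|_0\le2\|h\|_0$. Then
\[
\partial_th=2F_\star*h+h*h-(2m+1)h-2(m-1)F_\star+Ph .
\]
Choose $g\in C_c^\infty(0,\infty)$ with $\|f_\star-g\|_{L^1}\le\frac18$. If
$|\varphi|\le1$, then $\zeta(x)=\int\varphi(x+y)g(y)\,dy$ and its first two
derivatives are bounded in terms of $g$. Therefore
\[
|\ip{g*h,\varphi}|=\Bigl|\zeta(0)(m-1)+\int\zeta'E\,dx\Bigr|
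\le C(|m-1|+w)\le C\Theta .
\]
It follows that
\[
\frac d{dt}\|h\|_0\le\bigl(1-2m+\tfrac14+\|h\|_0\bigr)\|h\|_0+C\Theta .
\]
By Theorem~\ref{t:main} the bracket tends to $-\frac34$. So $\|h\|_0\le C\Theta$
by \eqref{ode}.

3. For $|\psi|\le1$ let $B\psi(x)=2x^{-2}\int_0^xu\,\psi(u)\,du$. Then
\[
|B\psi|\le1,\qquad|(B\psi)'|\le4/x,\qquad|(xB\psi)'|\le3 .
\]
Split $B\psi$ into $B\psi(x\vee1)$ and a remainder supported in $(0,1]$, and note
that $|E|\le\|h\|_0$. By \eqref{Eeq}, $y=d(F_t,F_\star)$ satisfies
\[
y'\le-y+\sup_{|\psi|\le1}\Bigl|\int(B\psi)E\,dx\Bigr|\le-y+4w+2\|h\|_0 .
\]
So $d(F_t,F_\star)\le C\Theta$.

4. Finally, rewrite the equation for $h$ as
\[
\partial_th=(F+F_\star)*h-(m+2)h-(m-1)(F+F_\star)+Ph .
\]
For $|\psi|\le1$ we have $\ip{Ph,x\psi}=\int(xB\psi)'E\,dx\le3\,d(F_t,F_\star)$. Hence
\[
\frac d{dt}\ip{|h|,x}\le-\ip{|h|,x}+2\|h\|_0+2|m-1|+3\,d(F_t,F_\star).
\]
One more use of \eqref{ode} proves part (i).\qed

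\subsection{The lower bound}
1. Let
\[
v(s,t)=\frac{U_\star(s)-U(s,t)}s=\int_0^\infty(1-e^{-sx})E_t(x)\,dx ,
\]
so that $s|v(s,t)|\le\|h_t\|_0$. By \eqref{Bern},
\[
\partial_tv=-(U+U_\star)\,v+\int_0^1\bigl(v(sz,t)-v(s,t)\bigr)\,2z\,dz .
\]
The function $v$ and the coefficients are bounded, so the Feynman--Kac formula gives
\begin{equation}\label{FK}
v(s,t)=\EE\Bigl[v(sZ_t,0)\,
\exp\Bigl(-\int_0^t(U+U_\star)(sZ_\tau,t-\tau)\,d\tau\Bigr)\Bigr].
\end{equation}

2. Let $m_2=m_2(F_0)$. If $m_2<\infty$, then $v(s,0)/s\to(m_2-6)/2\ne0$ and
$\theta(s)/s\to m_2/2$ as $s\to0$. If $m_2=\infty$, then $\theta(s)/s\to\infty$
and $v(s,0)\ge\frac12\theta(s)-3s$. In both cases there is $s_0\le1$ such that,
on $(0,s_0]$, the function $v(\cdot,0)$ has one sign and
$|v(s,0)|\ge c\,\theta(s)$. Since $U+U_\star\le2s$, \eqref{FK} yields
\begin{equation}\label{low}
|v(s_0,t)|\ge c\,\EE\bigl[\theta(Z_t)\,e^{-2I_t}\bigr],\qquad I_t=\int_0^tZ_\tau\,d\tau .
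\end{equation}

3. Fix $\tau\le t$ and put $\bar\theta(z)=\EE\,\theta(zZ_{t-\tau})$. The ratio
$\bar\theta(z)/z$ is nonincreasing. Chebyshev's correlation inequality, applied
to the size-biased law of $Z_\tau$, gives
\[
\EE[\theta(Z_t)Z_\tau]=\EE[\bar\theta(Z_\tau)Z_\tau]
\le\frac{\EE Z_\tau^2}{\EE Z_\tau}\,\EE\,\bar\theta(Z_\tau)=e^{-\tau/6}\,\Theta(t).
\]
Thus $\EE[\theta(Z_t)I_t]\le6\,\Theta(t)$. By Jensen's inequality, the
expectation in \eqref{low} is at least $e^{-12}\Theta(t)$. This proves
part (ii).\qed

\section{Equilibria and long-time behavior for Model N}\label{s:N}

For each $k\ge0$, the fragmentation operator in \eqref{N} is bounded, and the
coagulation operator is a bounded quadratic map, for the norm $\sum n^k|f_n|$.
Positivity is preserved, and
\begin{equation}\label{Nm0}
m_0'=m_0-m_0^2-f_1 .
\end{equation}
So, just as for Model D in \cite[Thm.~12.1]{DLP}, nonnegative summable data give
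unique global solutions, which depend continuously on the data in $\ell^1$.
Finite moments stay finite, and $m_1$ is conserved.

\begin{theorem}\label{t:N}
For each $\mu>0$, Model N has exactly one equilibrium $f^\mu$ with
$m_1(f^\mu)=\mu$. Moreover:
\begin{itemize}
\item[(i)] Every solution with population $\mu$ satisfies
$\|f(t)-f^\mu\|\to0$ as $t\to\infty$, and
\[
\|f(t)-f^\mu\|_0\le3\,\bigl(1\vee m_0(f(0))\bigr)^{1/2}\,e^{-(2-\sqrt3)t}
\sum_{n\ge1}n^2\,|f_n(0)-f^\mu_n| .
\]
\item[(ii)] As $\mu\to\infty$, the measures $\sum_nf^\mu_n\,\delta_{n/\mu}$
converge narrowly to $F_\star$.
\item[(iii)] If $m_0(f(0))<\infty$ and $m_1(f(0))=\infty$, then as $t\to\infty$
we have $m_0(f(t))\to1$ and $f_n(t)\to0$ for each $n$.
\end{itemize}
\end{theorem}

We do not claim that the exponent $2-\sqrt3$ is optimal.

\begin{proof}
\emph{Step 1: Tails.} Let $f,\tilde f$ be solutions with finite populations. Put
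$h=f-\tilde f$, $g=f+\tilde f$, $M=m_0(g)$ and $E_n=\sum_{j\ge n}h_j$. Take
$\varphi_j=\one_{j\ge n}$ in \eqref{N} and sum by parts. This gives
$E_1'=-ME_1+E_2$ and, for $n\ge2$,
\[
E_n'=\sum_{j<n}g_jE_{n-j}-(M+1)E_n+\sum_{j>n}\frac{2(n-1)}{(j-1)(j-2)}\,E_j .
\]
Since $\sum_{n=2}^{j-1}2(n-1)=(j-1)(j-2)$, this is the forward equation of a
Markov chain with bounded rates. Hence $\sum|E_n|$ is nonincreasing, and the
ordering of tails is preserved.

\emph{Step 2: Second tails.} Suppose that the populations are equal and the
second moments are finite. Let $H_n=\sum_{j>n}E_j=\sum_j(j-n)_+h_j$, so that
$H_0=0$. Summing again gives $H_1'=-(M+1)H_1+H_2$ and, for $n\ge2$,
\[
H_n'=\sum_{j<n}g_jH_{n-j}-(M+1)H_n+\sum_{j>n}\frac{2n(n-1)}{j(j-1)(j-2)}\,H_j .
\]
For each $j\ge3$, the coefficients of $H_j$ in the last sum add up to $\frac23$.
Let $\kappa=2-\sqrt3$, so that $(1-\kappa)^2=2\kappa$ and $\kappa<\frac13$. Then
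$N=(1-\kappa)|H_1|+\sum_{n\ge2}|H_n|$ satisfies
\begin{align*}
N'&\le(\kappa M-1+\kappa)|H_1|-\kappa|H_2|-\tfrac13\sum_{n\ge3}|H_n|\\
&\le\bigl(-\kappa+\tfrac12(M-2)_+\bigr)N .
\end{align*}
By \eqref{Nm0}, $\int_0^\infty(m_0-1)_+\,dt\le\log(1\vee m_0(0))$ for each
solution. Also $h_n=H_{n-1}-2H_n+H_{n+1}$, so
\[
\tfrac14(1-\kappa)\|h\|_0\le N\le\tfrac12\sum n^2|h_n| .
\]
Since $2/(1-\kappa)<3$, we conclude that
\begin{equation}\label{Ndecay}
\|h(t)\|_0\le3\,\bigl(1\vee m_0(f(0))\bigr)^{1/2}
\bigl(1\vee m_0(\tilde f(0))\bigr)^{1/2}e^{-\kappa t}\sum n^2|h_n(0)| .
\end{equation}

\emph{Step 3: The equilibrium.} For a solution with population $\mu$ and finite
second moment,
\begin{equation}\label{Nm2}
m_2'=2\mu^2-\tfrac13\sum_{n\ge2}(n^2+n)f_n\le2\mu^2+\tfrac13\mu-\tfrac13m_2 .
\end{equation}
Apply \eqref{Ndecay} with $\tilde f(t)=f(t+s)$. As in the proof of
Theorem~\ref{t:main}, the solution converges in $\ell^1$ along integer times to
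an equilibrium $f^\mu$. By \eqref{Nm0} and \eqref{Nm2},
\begin{equation}\label{Neq}
m_0(f^\mu)\le1,\qquad m_1(f^\mu)=\mu,\qquad m_2(f^\mu)\le6\mu^2+\mu .
\end{equation}
Now \eqref{Ndecay} with $\tilde f=f^\mu$ is the estimate in (i), and
\eqref{scheffe} gives convergence in $\|\cdot\|$ when $m_2$ is finite. For general
data with population $\mu$, approximate by finitely supported data with the same
population. Step 1 then gives $\|f(t)-f^\mu\|_0\le2\sum|E_n|\to0$, and
\eqref{scheffe} applies again. This proves (i), and with it the uniqueness of
$f^\mu$.

\emph{Step 4: The large-population limit.} By \eqref{Neq}, along a subsequence of
any sequence $\mu\to\infty$, the measures in (ii) converge narrowly on
$[0,\infty)$ to some $F$ with total mass at most $1$ and first moment $1$. For
$\varphi(x)=1-e^{-sx}$ and $n\ge2$,
\[
\Bigl|\frac1{n-1}\sum_{j=1}^{n-1}\varphi(j/\mu)-A\varphi(n/\mu)\Bigr|\le\frac s\mu ,
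\]
because $|\lceil(n-1)u\rceil-nu|\le1$ for $0<u<1$. Also
$|2A\varphi-\varphi|\le s/\mu$ at $x=1/\mu$. Take $\varphi_n=\varphi(n/\mu)$ in
\eqref{N} and pass to the limit. We find that the Bernstein transform of $F$ is a
steady solution of \eqref{Bern}. By section~\ref{s:facts} it equals $U_\star$, so
$F=F_\star$ on $(0,\infty)$. Since $m_0(F_\star)=1$, there is no atom at $0$. This
proves (ii).

\emph{Step 5: Infinite population.} Let $f^{(k)}$ be the solution with data
$f_n(0)\one_{n\le k}$, and let $\mu_k$ be its population, so that
$\mu_k\to\infty$. By Step 1 and continuous dependence, the tails of $f^{(k)}(t)$
increase to those of $f(t)$. Hence, for each $n$, (i) gives
\[
\liminf_{t\to\infty}\sum_{j\ge n}f_j(t)\ge\sum_{j\ge n}f_j^{\mu_k}.
\]
By (ii), the right side tends to $1$ as $k\to\infty$. Since
$\limsup m_0(f(t))\le1$ by \eqref{Nm0}, every tail of $f(t)$ tends to $1$. This
proves (iii).
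\end{proof}

\end{document}
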